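\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\scc}{\operatorname{scc}}

\begin{document}

\title{Shortest Circuit Covers of Cubic Graphs Are Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a bridgeless cubic graph with $m$ edges. A {\em circuit cover} of $G$ is a family of circuits that together contain every edge. Its total length is at least $4m/3$, and this value is attained whenever four perfect matchings cover $G$.

We prove that it is NP-complete to decide whether a $3$-connected cubic graph has a circuit cover of length $4m/3$. More strongly, for some $\varepsilon>0$ it is NP-hard to distinguish the $3$-connected cubic graphs that are covered by four perfect matchings from those in which every circuit cover has length at least $(4/3+\varepsilon)m$. This strengthens hardness theorems of Thomassen (1997) and of Esperet and Mazzuoccolo (2014). It also follows that the existence of a cover of length at most $cm$ is NP-complete for every rational $c$ with $4/3\le c<7/5$. The $7/5$-Conjecture predicts that this range cannot be extended.
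\end{abstract}

\section{Introduction}

Graphs are finite, and $n$ and $m$ denote the numbers of vertices and edges. By a {\em circuit} we mean a connected $2$-regular subgraph, and by an {\em even subgraph} an edge-disjoint union of circuits. A {\em circuit cover} of $G$ is a family $\mathcal C$ of circuits, with repetitions allowed, such that each edge lies in at least one of them. The {\em length} of $\mathcal C$ is the sum of the lengths of its members. For a bridgeless graph $G$, the minimum length of a circuit cover is denoted by $\scc(G)$.

The study of this parameter goes back to Itai and Rodeh \cite{IR}. Bermond, Jackson and Jaeger \cite{BJJ} and Alon and Tarsi \cite{AT} proved that $\scc(G)\le 5m/3$. The Petersen graph has $\scc=21=7m/5$, and it is expected to be the worst case.

\begin{conj}[Alon and Tarsi \cite{AT}]\label{CONJ: 7/5}
If $G$ is bridgeless, then $\scc(G)\le 7m/5$.
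\end{conj}

On the algorithmic side, Itai, Lipton, Papadimitriou and Rodeh \cite{ILPR} conjectured the following statement, which Thomassen proved.

\begin{thm}[Thomassen \cite{T}]\label{TH: Thomassen}
Finding a shortest circuit cover of a bridgeless graph is NP-hard.
\end{thm}

Much of the later work on short covers concerns cubic graphs, where there is a natural lower bound to compare with.

\subsection*{Covers of length $4m/3$}

\begin{defi}
Let $\mathcal C$ be a circuit cover of a cubic graph $G$. The {\em weight} $w(e)$ of an edge $e$ is the number of members of $\mathcal C$ containing $e$. The {\em load} $\lambda(v)$ of a vertex $v$ is the number of members containing $v$. The vertex $v$ is {\em tight} if $\lambda(v)=2$.
\end{defi}

The three weights at $v$ are positive and add up to $2\lambda(v)$. Hence $\lambda(v)\ge2$, and the weights at a tight vertex are $2,1,1$. The length of $\mathcal C$ is
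\begin{equation}\label{EQ: length}
\sum_{v}\lambda(v)=\frac{4m}{3}+\sum_v\bigl(\lambda(v)-2\bigr).
\end{equation}
So $\scc(G)\ge 4m/3$, with equality exactly when some cover makes every vertex tight.

In such a cover the edges of weight $1$ form a $2$-factor, and adding its circuits gives a circuit double cover. The converse is equally immediate. Thus $\scc(G)=4m/3$ if and only if the circuits of some $2$-factor all belong to one circuit double cover. By Petersen's theorem, $4m/3$ is also the length of an optimal Chinese postman tour of a connected bridgeless cubic graph.

Circuit double covers are now known to exist in all bridgeless graphs, by a theorem of OpenAI (see \cite{Oum}), but one containing a $2$-factor need not exist. The exceptions are rare among small graphs: only two nontrivial snarks on at most $36$ vertices have $\scc>4m/3$ \cite{BGHM}. This leads to the following questions, to which we know of no earlier answer.

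\begin{prob}\label{PR: main}
Can the cubic graphs with $\scc(G)=4m/3$ be recognized in polynomial time? Can $\scc(G)$ be computed, or approximated arbitrarily well, in polynomial time for $3$-connected cubic graphs?
\end{prob}

\subsection*{Covers by four perfect matchings}

A $3$-edge-colorable cubic graph has $\scc=4m/3$, and a weaker hypothesis is enough.

\begin{thm}[H\"aggglund and Markstr\"om \cite{HM}, Steffen \cite{St}]\label{TH: four}
If the edges of a cubic graph $G$ can be covered by four perfect matchings, then $\scc(G)=4m/3$.
\end{thm}

\begin{thm}[Esperet and Mazzuoccolo \cite{EM}]\label{TH: EM}
It is NP-complete to decide whether the edges of a bridgeless cubic graph can be covered by four perfect matchings.
\end{thm}

\v Skoviera and Var\v sa \cite{SV} extended Theorem~\ref{TH: EM} to nontrivial snarks. These results do not answer Problem~\ref{PR: main}, because Theorem~\ref{TH: four} says nothing about graphs that need five matchings. For such graphs a lower bound has to be proved for all circuit covers, however many even subgraphs they use.

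Our main theorem supplies such a bound. It contains Theorems~\ref{TH: Thomassen} and~\ref{TH: EM}, and it answers each part of Problem~\ref{PR: main} in the negative unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{TH: main}
There is a constant $\varepsilon>0$ for which it is NP-hard to distinguish between the following two cases for a $3$-connected cubic graph $G$:
\begin{itemize}
\item[\rm(a)] the edges of $G$ can be covered by four perfect matchings, and $\scc(G)=4m/3$;
\item[\rm(b)] $\scc(G)\ge(4/3+\varepsilon)m$.
\end{itemize}
\end{thm}

\begin{cor}\label{COR: NPC}
For $3$-connected cubic graphs $G$, it is NP-complete to decide each of the following equivalent statements:
\begin{itemize}
\item[\rm(i)] $\scc(G)=4m/3$;
\item[\rm(ii)] some $2$-factor of $G$ is contained in a circuit double cover;
\item[\rm(iii)] $\scc(G)$ equals the length of an optimal Chinese postman tour.
\end{itemize}
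Moreover, $\scc$ has no polynomial-time approximation scheme on these graphs unless $\mathrm{P}=\mathrm{NP}$.
\end{cor}

\begin{cor}\label{COR: threshold}
For every rational $c$ with $4/3\le c<7/5$, it is NP-complete to decide whether a $2$-connected cubic graph satisfies $\scc(G)\le cm$.
\end{cor}

For $c<4/3$ the answer is always no. For $c\ge7/5$ it is always yes if Conjecture~\ref{CONJ: 7/5} holds. The proofs are given in Section~2.

\section{Proof of Theorem \ref{TH: main}}

We reduce from the following version of satisfiability. A {\em $3$CNF-$5$ formula} is a formula in conjunctive normal form in which each clause has three literals on three distinct variables and each variable occurs in exactly five clauses.

\begin{thm}[Feige {\cite[Section 2.1]{F}}]\label{TH: Feige}
There is a constant $\eta>0$ for which it is NP-hard to distinguish satisfiable $3$CNF-$5$ formulas from those in which every assignment fails at least an $\eta$-fraction of the clauses.
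\end{thm}

Label the Petersen graph $P$ as follows. It has a hexagon $h_0h_1h_2h_3h_4h_5$ and four further vertices $u,v,p,q$. The vertex $v$ is adjacent to $h_0,h_3$, the vertex $p$ to $h_1,h_4$, the vertex $q$ to $h_2,h_5$, and the vertex $u$ to $v,p,q$.

The first two lemmas are well known (see \cite{IR,Se,Z}). We include their short proofs.

\begin{lemma}\label{LE: Petersen}
No circuit cover of $P$ makes every vertex tight.
\end{lemma}

\begin{proof}
In such a cover the edges of weight $2$ would form a perfect matching $M$, and every circuit would alternate between $M$ and its complement. The complement consists of two pentagons, and every edge of $M$ joins them. So each circuit has an even number of edges in $M$, and its length is divisible by $4$. As $P$ has girth $5$ and ten vertices, each circuit has length $8$. But the total length is $20$.
\end{proof}

\begin{lemma}\label{LE: color}
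Let $F$ be an even subgraph of a $3$-edge-colorable cubic graph. Then there are even subgraphs $C_1,C_2,C_3$ such that each edge of $F$ lies in exactly one of them and every other edge lies in exactly two.
\end{lemma}

\begin{proof}
Let $K_i$ be the $2$-factor formed by the edges whose color is not $i$, and put $C_i=F\mathbin{\triangle}K_i$.
\end{proof}

\begin{defi}
We use three kinds of induced subgraphs of cubic graphs. Their vertices of degree two are called {\em terminals}, and one edge leaves the subgraph at each terminal.
\begin{itemize}
\item A {\em fragment} is a copy of $P-u$. Its terminals are $v,p,q$.
\item A {\em block} is a copy of $P-u-v$. Its terminals are $h_0,h_3,p,q$.
\item A {\em pin} consists of a fragment, two further vertices $r,r'$, and the edges $pr$, $rr'$, $r'q$. The edge leaving at $v$ is its {\em head}, and the edges leaving at $r$ and $r'$ are its {\em tails}.
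\end{itemize}
\end{defi}

Fragments and blocks are standard ingredients of snarks, and inserting a block into two edges is Isaacs' dot product with $P$ \cite{I}. Subgraphs of $P$ were used in \cite{EM} to prove Theorem~\ref{TH: EM}, and also to construct snarks with $\scc>4m/3$. Their role in weighted graphs without a faithful circuit cover is described in \cite{AGZ,Z}.

\begin{lemma}\label{LE: pin}
If a circuit cover makes all vertices of a pin tight, then the head has weight $2$ and both tails have weight $1$.
\end{lemma}

\begin{proof}
A circuit that meets the fragment either lies inside it or meets it in one path between two terminals. Close each such path through $u$. This gives a circuit cover of $P$ in which all vertices other than $u$ are tight. The three edges at $u$ then have weight at most $2$, while $\lambda(u)\ge3$ by Lemma~\ref{LE: Petersen}. So all three edges leaving the fragment have weight $2$. Since $r$ and $r'$ are tight, the tails have weight $1$.
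\end{proof}

\begin{lemma}\label{LE: block}
Suppose that a circuit cover makes all vertices of a block tight, and that all four edges leaving the block have weight $1$. Then the edges leaving at $h_0$ and at $h_3$ lie in the same circuit of the cover.
\end{lemma}

\begin{proof}
Apart from circuits lying inside the block, the cover traverses the block in exactly two paths, which pair up the four terminals. Suppose $h_0$ is not paired with $h_3$. Then each path joins $\{h_0,h_3\}$ to $\{p,q\}$, and so can be closed through the edge $uv$. The two resulting circuits and the circuits inside the block form a cover of $P$ with all vertices tight. This contradicts Lemma~\ref{LE: Petersen}.
\end{proof}

The last lemma will be used to check connectivity. A {\em patch} is a graph obtained from a $3$-edge-connected graph by subdividing at least two of its edges, once each. The subdividing vertices are its terminals. For example, a block is a patch obtained from $K_4$.

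\begin{lemma}\label{LE: patch}
Let $\Gamma$ be a loopless $3$-edge-connected graph without a cut vertex, with parallel edges allowed. Replace some vertices of $\Gamma$ by patches, attaching the edges at each such vertex bijectively to the terminals of its patch. The resulting graph is $3$-edge-connected.
\end{lemma}

\begin{proof}
In a patch, every edge cut has at least two edges, and a cut with exactly two edges isolates one terminal. Consider a cut of size at most two in the new graph. It is not a cut of $\Gamma$, so it splits some patch $H$. It therefore consists of two edges of $H$ and separates one terminal from the others. Since $\Gamma$ has no cut vertex, the rest of the graph is connected, and so lies on one side of the cut. Every terminal of $H$ has a neighbor there, joined to it by an edge outside the cut. Hence all terminals lie on that side, a contradiction.
\end{proof}

\medskip\noindent
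{\bf The construction.}
The idea is to use blocks as switches. Each clause will contain a set of vertices that is attached to the rest of the graph by one edge and through three blocks. By Lemma~\ref{LE: block}, no circuit can cross a block from one pair of terminals to the other while all four edges leaving it have weight $1$. If this happens at all three blocks, the single edge behaves like a bridge. A block can be crossed once the edges at $p$ and $q$ have weight $2$, and this will represent a true literal.

Let $\Phi$ be a $3$CNF-$5$ formula with $\mu$ clauses and variables $x_1,\dots,x_\nu$. Then $\nu=3\mu/5\ge3$. Add the $\nu$ {\em auxiliary clauses}
\[
T_i=x_i\vee\overline{x}_i\vee x_{i+1}\qquad(\mbox{indices modulo }\nu).
\]
They hold under every assignment. Now every literal occurs in some clause, and every clause has three distinct literals.

In the description below a pin is written as if it were a single vertex. Its tails are the two edges of the ring on which it lies, and its head is its third edge.

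\smallskip
{\em Variable pieces.} For each variable $x$, take six vertices $s_x,s'_x,s_{\overline x},s'_{\overline x},z,z'$ and two pins $k,k'$. Join them in the ring
\[
s_x,\ z,\ s_{\overline x},\ k,\ s'_{\overline x},\ z',\ s'_x,\ k',
\]
and add the edges $zz'$ and $kk'$. This piece has $6+2\cdot11=28$ vertices.

\smallskip
{\em Clause pieces.} For each clause, original or auxiliary, index its literals by $j\in\mathbb Z_3$. For each $j$ take two pins $a_j,b_j$, two vertices $y_j,y'_j$, and a block $X_j$ with terminals $h_0^j,h_3^j,p^j,q^j$. Add the following edges:
\begin{itemize}
\item the {\em outer ring} edges $a_jy_j$, $y_jp^j$, $q^jy'_j$, $y'_ja_{j+1}$ for $j\in\mathbb Z_3$;
\item the {\em inner ring} edges $b_jh_0^j$, $h_3^jb_{j+1}$ for $j\in\mathbb Z_3$;
\item the heads $a_0b_0$, $a_1a_2$ and $b_1b_2$.
\end{itemize}
This piece has $6\cdot11+6+3\cdot8=96$ vertices. The pair $(y_j,y'_j)$ belongs to the $j$th literal of the clause.

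\smallskip
{\em Links.} For each literal $\ell$, list the pairs belonging to its occurrences in any order, say $(y^{(1)},y'^{(1)}),\dots,(y^{(d)},y'^{(d)})$. Add the edges
\[
s_\ell\,y^{(1)},\quad y'^{(1)}y^{(2)},\quad\dots,\quad y'^{(d-1)}y^{(d)},\quad y'^{(d)}s'_\ell .
\]
These are the {\em links} of $\ell$.

\smallskip
The result is a cubic graph $G$, constructed in polynomial time, with
\begin{equation}\label{EQ: size}
m=\tfrac32\bigl(28\nu+96(\mu+\nu)\bigr)<256\mu .
\end{equation}

\medskip\noindent
{\bf Claim 1.} {\sl The graph $G$ is $3$-connected.}
\medskip

Replacing a vertex by a pin amounts to a $3$-sum with $K_4$ followed by a $3$-sum with $P$. These operations preserve the $3$-connectivity of cubic graphs. So we may regard pins as single vertices, and it is enough to prove $3$-edge-connectivity.

We first check that all pieces are patches. A variable piece is $K_4$ with four edges subdivided. In a clause piece, suppress the vertices $y_j,y'_j$ and contract the three blocks. We obtain the two hexagons
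\[
a_0X_0a_1X_1a_2X_2\quad\mbox{and}\quad b_0X_0b_1X_1b_2X_2
\]
together with the three heads. This graph has no cut vertex. A cut separating two of the $X_j$ contains at least two edges of each hexagon. Any other cut has only pins on one side, so it has three edges if there is one such pin and at least four otherwise. The graph is therefore $3$-edge-connected, and by Lemma~\ref{LE: patch} it remains so when the blocks are restored. Hence a clause piece is a patch.

Let $\Gamma$ arise by contracting every piece to a vertex. The links of a literal $\ell$ form a circuit $Z_\ell$ of $\Gamma$, possibly of length two. These circuits partition $E(\Gamma)$. Consider the cyclic sequence of vertices
\[
x_1,T_1,x_2,T_2,\dots,x_\nu,T_\nu .
\]
The vertices $x_i$ and $T_i$ lie together on both $Z_{x_i}$ and $Z_{\overline x_i}$, and $T_i$ and $x_{i+1}$ lie together on $Z_{x_{i+1}}$.

Delete from $\Gamma$ either one vertex or the edges of one circuit $Z_\ell$. In both cases, what remains of the sequence lies in one component. Every remaining original clause is joined to this component, since it lies on circuits through three distinct variables. So the graph stays connected. Thus $\Gamma$ has no cut vertex, and every edge cut meets at least two of the circuits $Z_\ell$ and has at least four edges. Lemma~\ref{LE: patch} now gives Claim~1.

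\medskip\noindent
{\bf Claim 2.} {\sl Suppose a circuit cover of $G$ makes all vertices of a clause piece tight. Then, for each $j$, the links at $y_j$ and $y'_j$ have the same weight, and for some $j$ this weight is $1$.}
\medskip

All tails in the piece have weight $1$ by Lemma~\ref{LE: pin}. Since $y_j$ is tight, the link at $y_j$ has weight $3-w(y_jp^j)$. Likewise the link at $y'_j$ has weight $3-w(q^jy'_j)$. The four edges leaving $X_j$ have even total weight, two of them are tails, and the other two have weight $1$ or $2$. Hence $w(y_jp^j)=w(q^jy'_j)$, which proves the first assertion.

Suppose that all six links have weight $2$. Then every edge leaving one of the three blocks has weight $1$. Let $R$ be the union of the vertex sets of the pins $b_0,b_1,b_2$. The edges leaving $R$ are $a_0b_0$ and the six inner ring edges. By Lemma~\ref{LE: block}, for each $j$, each circuit of the cover contains both or neither of $b_jh_0^j$ and $h_3^jb_{j+1}$. A circuit of the cover through $a_0b_0$ therefore has an odd number of edges leaving $R$. This is impossible, and Claim~2 follows.

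\medskip\noindent
{\bf Claim 3.} {\sl If $\scc(G)=4m/3+\delta$, then some assignment fails at most $15\delta$ clauses of $\Phi$.}
\medskip

Fix a shortest circuit cover. By (\ref{EQ: length}), at most $\delta$ vertices are not tight. Call a variable $x$ {\em clean} if all vertices are tight in its piece and in the piece of every clause containing $x$ or $\overline x$, auxiliary clauses included. A piece involves at most three variables, so at most $3\delta$ variables are not clean.

Let $x$ be clean. By Claim~2, all links of $x$ have the same weight, and so do all links of $\overline x$. These two weights cannot both be $1$. Indeed, the vertices $s_x$ and $s_{\overline x}$ are each incident with a tail, which has weight $1$. If both of their links had weight $1$, then both $s_xz$ and $s_{\overline x}z$ would have weight $2$, although $z$ is tight.

Declare a clean variable $x$ true exactly when the links of $x$ have weight $1$, and assign the other variables arbitrarily. Then a literal of a clean variable is true whenever its links have weight $1$. By Claim~2, every clause of $\Phi$ whose variables are all clean is satisfied. Each variable occurs in five clauses of $\Phi$, so at most $15\delta$ clauses fail. This proves Claim~3.

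\medskip\noindent
{\bf Claim 4.} {\sl If $\Phi$ is satisfiable, then $G$ is covered by four even subgraphs such that each vertex lies in exactly two of them.}
\medskip

Fix a satisfying assignment, and choose one true literal in each clause, original or auxiliary. We pass to a smaller cubic graph $G'$ in two steps.
\begin{itemize}
\item In each pin, contract the fragment to one vertex, called the {\em center}. The pin becomes a triangle.
\item In each clause piece, replace the block of the chosen literal by an edge $\alpha\beta$. The vertex $\alpha$ receives the edges that left at $h_0,h_3$, and $\beta$ receives those that left at $p,q$.
\end{itemize}

The rings give a $2$-factor of $G'$. Route each ring through a pin by way of $r$, the center and $r'$. Route each inner ring through $\alpha$, and along $h_0h_1h_2h_3$ in each of the two remaining blocks. Route each outer ring through $\beta$, and along $ph_4h_5q$ in those two blocks. The variable rings then have length $12$, the inner rings length $18$, and the outer rings length $24$. These lengths are even, so $G'$ is $3$-edge-colorable.

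Let $D$ consist of the following edges of $G'$:
\begin{itemize}
\item all edges incident with a center, and all edges $\alpha\beta$;
\item all links of false literals;
\item in each variable piece, the edges $s_\ell z$ and $s'_\ell z'$, where $\ell$ is the true literal of that variable;
\item for each occurrence of a true literal, the two outer ring edges at its block, or at $\beta$ if the block was replaced;
\item in each remaining block of a true literal, the edges $h_0h_1$, $h_2h_3$, $h_4h_5$;
\item in each block of a false literal, the edges $h_0h_1$, $h_2h_3$, $ph_4$, $qh_5$.
\end{itemize}
The centers and the vertices $\beta$ are incident with three edges of $D$. Every other vertex is incident with exactly one. Hence $E(G')\setminus D$ is an even subgraph. By Lemma~\ref{LE: color}, there are even subgraphs $C_1,C_2,C_3$ of $G'$ that cover the edges of $D$ twice and all other edges once. Each vertex other than the centers and the vertices $\beta$ lies in exactly two of them. At a center or at a vertex $\beta$, each of the three pairs of incident edges is used by exactly one $C_i$.

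We now return to $G$. At a center, replace the three passages by the corresponding paths
\[
vh_0h_1p,\qquad vh_3h_2q,\qquad ph_4h_5q
\]
of the fragment. At an edge $\alpha\beta$, one $C_i$ joins the edges belonging to $p$ and $q$, and the other two match $\{h_0,h_3\}$ with $\{p,q\}$. According to this matching, use either the paths
\[
h_0h_1p,\qquad h_3h_2q,\qquad ph_4h_5q
\]
or the paths
\[
h_0h_5q,\qquad h_3h_4p,\qquad ph_1h_2q .
\]
Finally, let $C_4$ be the union of the hexagons $h_0h_1\dots h_5$ of all restored fragments and blocks.

In each of the three cases, the three paths and the hexagon cover all edges of the restored subgraph. Each $h_i$ lies on one path and on the hexagon, and each other restored vertex lies on two paths. So $C_1,C_2,C_3,C_4$ are as required, and Claim~4 is proved.

\medskip\noindent
{\bf Proof of Theorem~\ref{TH: main}.}
By Claim~1, $G$ is a $3$-connected cubic graph.

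Suppose that $\Phi$ is satisfiable, and take $C_1,\dots,C_4$ from Claim~4. Their circuits form a cover with every vertex tight, so $\scc(G)=4m/3$. The edges of weight $2$ form a perfect matching $M$, and every $C_i$ through a vertex contains the edge of $M$ at that vertex. Hence each $M\mathbin{\triangle}C_i$ is a perfect matching. An edge outside $M$ lies in one of these four matchings, and an edge of $M$ lies in two. Thus (a) holds.

Suppose instead that every assignment fails at least $\eta\mu$ clauses of $\Phi$. By Claim~3 and (\ref{EQ: size}),
\[
\scc(G)-\frac{4m}{3}\ \ge\ \frac{\eta\mu}{15}\ >\ \frac{\eta\,m}{3840}.
\]
Thus (b) holds with $\varepsilon=\eta/3840$. The theorem now follows from Theorem~\ref{TH: Feige}. \qed

\medskip\noindent
{\bf Proof of Corollary~\ref{COR: NPC}.}
The equivalence of (i)--(iii) was noted after (\ref{EQ: length}). A cover of length $4m/3$ is a certificate of polynomial size, and hardness follows from Theorem~\ref{TH: main}. An approximation algorithm with ratio less than $1+3\varepsilon/4$ would distinguish (a) from (b). \qed

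\medskip\noindent
{\bf Proof of Corollary~\ref{COR: threshold}.}
The problem is in NP. Let $G$ be a $3$-connected cubic graph with $m$ edges, and put
\[
g=\left\lfloor\frac{(c-4/3)\,m}{21-15c}\right\rfloor .
\]
Form $G^*$ from $G$ by performing $g$ successive $2$-sums with $P$. In each of them, one edge is deleted from each summand and the four ends are joined by two edges running between the summands. Then $G^*$ is cubic and $2$-connected, and it has $m^*=m+15g$ edges.

A circuit cover of a $2$-sum splits into covers of the two summands with the same loads. Conversely, covers of the summands can be combined if the two deleted edges have the same weight. By Lemma~\ref{LE: Petersen}, every cover of $P$ has length at least $21$, so
\[
\scc(G^*)\ge\scc(G)+21g .
\]

The hexagon and the circuits $uvh_0h_1p$, $uvh_3h_2q$, $uph_4h_5q$ form a cover of $P$ of length $21$. All of its weights are $1$ or $2$, and both values occur. Since $P$ is edge-transitive, we may prescribe either value on any edge. Hence $\scc(G)=4m/3$ implies $\scc(G^*)=4m/3+21g$.

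As $0<21-15c\le1$, we have $cm^*=4m/3+21g+\theta$ for some $\theta$ with $0\le\theta<1$. The number $4m/3$ is an integer. Therefore $\scc(G^*)\le cm^*$ if and only if $\scc(G)=4m/3$, and Corollary~\ref{COR: NPC} applies. \qed

\bigskip\noindent
{\bf Remark.} Two related questions are not settled by this proof. First, pins create cyclic $3$-edge-cuts, so Theorem~\ref{TH: main} does not cover the nontrivial snarks treated in \cite{SV}.

\begin{prob}
Is it NP-complete to decide whether $\scc(G)=4m/3$ for cyclically $4$-edge-connected cubic graphs of girth at least five?
\end{prob}

Second, the truth assignment is encoded by the choice of the $2$-factor. The reduction therefore does not determine the complexity of deciding whether a {\em prescribed} $2$-factor is contained in a circuit double cover. That is a special case of the faithful cover problem studied in \cite{Se,AGZ}.

\end{document}
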